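\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\E}{{\mathbb{E}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Failure of Schinzel's conjecture on fixed divisors of forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\small
Schinzel conjectured that the largest fixed divisor of a primitive integral
form of degree $d$ in $r$ variables is attained by a product of linear forms.
We show that this is false for all large $d$ and all $r\geq C\sqrt{\log d}$.
For $d\geq 2^{500}$ and $r\geq\log_2 d$, every product of linear forms misses
the maximum by a factor of at least $2^{d^{1/24}/6}$, even if the linear forms
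may have complex coefficients.

\medskip
\centerline{{\bf 2020 MSC:} 11C08, 13F20, 11B30, 13D22}
\normalsize

\section*{Introduction}

The fixed divisor $D(F)$ of a polynomial $F\in\Z[x_1,\ldots,x_r]$ is the
greatest common divisor of its values on $\Z^r$. If $F$ is primitive of degree
$d$, then $D(F)$ divides $d!$, with equality for $x(x-1)\cdots(x-d+1)$. The
corresponding extremal problem for homogeneous polynomials goes back to Nagell
\cite{na}. Let $D_{d,r}$ be the largest fixed divisor of a primitive form of
degree $d$ in $r$ variables, and let $D^1_{d,r}$ be the maximum over those
forms which split into linear factors over $\Z$. Schinzel determined
$D_{d,2}$, gave estimates for $r>2$ in \cite{s1} and \cite{s2}, and conjectured
in \cite{s1} that
\[ D_{d,r}=D^1_{d,r}\quad\mbox{for all $d$ and $r$.} \]
This is known for binary forms and for $d\leq 9$. The general case is recorded
as open in section 4 of the survey \cite{prr}.

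In this paper we disprove the conjecture. We show in Theorem \ref{main} that
$D_{d,r}>D^1_{d,r}$ for all sufficiently large $d$ and all
$r\geq C\sqrt{\log d}$, where $C$ is an absolute constant, and that
\[ D_{d,r}\geq 2^{d^{1/24}/6}\,D^1_{d,r}\quad\mbox{for }d\geq 2^{500}
\mbox{ and }r\geq\log_2 d. \]

The comparison is made at one prime $p$. The main step is an upper bound for
products of linear forms, valid in any number of variables: the exponent of $p$
in their fixed divisor is at most
\[ \frac{d}{p-1}-p^{-3}d^{\,c/\log p} \]
with an absolute constant $c>0$. The reason is that the linear factors of a
better form would contain a large set with small doubling modulo $p^2$ whose
elements are distinct modulo $p$, and no such set exists. For arbitrary forms
in at least $\log_p d$ variables, on the other hand, the loss against $d/(p-1)$
need only be $O((\log d)^2)$. To see this we extract a root of a product of
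linear forms of much larger degree, and return to the polynomial ring by means
of a big Cohen--Macaulay algebra.

The last section shows that the exponent $c/\log p$ is best possible up to a
factor of order $\log\log p$, and that the upper bound has no analogue over
$\F_q[[t]]$.

Our argument proves that the better forms exist, but does not write them down.
It does not decide what happens for fixed $r$ and $d\to\infty$. In particular,
we leave the case of ternary forms open.

\section{Notation and conventions}

We fix a prime $p$ and write $v$ for the valuation on $\overline{\Q}_p$ with
$v(p)=1$, and $|t|=p^{-v(t)}$. For a vector or a polynomial, $\|\cdot\|$ is the
largest absolute value of a coefficient. Over $\Z_p$, primitive means of norm
one; over $\Z$, it means that the coefficients are coprime. We put
$\pair{u}{x}=\sum u_ix_i$. A form over $\Z$ is called decomposable if it is a
product of linear forms over $\C$, or equivalently over $\overline{\Q}$. For a
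subset $A$ of an abelian group and an integer $m$ we write
$m\cdot A=\{m\alpha:\alpha\in A\}$.

For a non-zero $f\in\Z_p[x_1,\ldots,x_r]$ let
\[ w(f)=\min\{v(f(x)):x\in\Z_p^r\}. \]
If $F$ has integer coefficients, then $w(F)=v(D(F))$, because $\Z^r$ is dense
in $\Z_p^r$. Every primitive form $f$ of degree $d$ in $r$ variables over
$\Z_p$ satisfies
\begin{equation}\label{crt}
v(D_{d,r})\geq w(f).
\end{equation}
Indeed, let $F$ attain $D_{d,r}$, and let $m$ be the part of $D_{d,r}$ prime to
$p$. Choose a form of degree $d$ over $\Z$ which is congruent to $f$ modulo
$p^{w(f)+1}$ and to $F$ modulo $m$. Its content is prime to $pm$. Dividing by
the content we get a primitive form whose fixed divisor is a multiple of
$p^{w(f)}m$, and (\ref{crt}) follows. In particular, $D(F)$ divides $D_{d,r}$
for every primitive form $F$ of degree $d$ in $r$ variables over $\Z$.

\section{Seminorms and linear forms}

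A seminorm on a finite-dimensional $\Q_p$-vector space is a map $\gamma$ to
$\R_{\geq0}$ with $\gamma(tx)=|t|\gamma(x)$ and
$\gamma(x+y)\leq\max\{\gamma(x),\gamma(y)\}$. Every seminorm is diagonal in a
suitable basis $e_1,\ldots,e_r$, which means that
\[ \gamma(t_1e_1+\ldots+t_re_r)=\max_k|t_k|\gamma(e_k). \]
For norms this is due to Goldman and Iwahori \cite{gi}; for seminorms see
\cite{we}, section 2. It allows us to replace irrational linear factors by
rational ones.

\begin{prop}\label{rational}
Let $F\in\Z[x_1,\ldots,x_r]$ be a primitive decomposable form of degree $d$.
Then there are primitive vectors $\ell_1,\ldots,\ell_d\in\Z_p^r$ such that
\[ \sum_{i=1}^d v(\pair{\ell_i}{x})\geq v(F(x))\quad\mbox{for all }x\in\Z_p^r. \]
\end{prop}

{\bf Proof: }By Gauss's lemma, $F=\lambda_1\cdots\lambda_d$ with linear forms
$\lambda_i$ of norm one over $\overline{\Q}_p$. Fix $i$. Then
$\gamma(x)=|\lambda_i(x)|$ is a seminorm on $\Q_p^r$ with
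$\gamma(x)\leq\|x\|$, and $\gamma(z)=1$ for one of the standard basis vectors
$z$. Let $\gamma$ be diagonal in the basis $e_1,\ldots,e_r$, with coordinate
functions $t_1,\ldots,t_r$, and choose $k$ with $|t_k(z)|\gamma(e_k)=1$. Define
$\ell_i$ by $\pair{\ell_i}{x}=t_k(x)/t_k(z)$. Then
\[ |\pair{\ell_i}{x}|=|t_k(x)|\gamma(e_k)\leq|\lambda_i(x)|\leq\|x\| \]
and $\pair{\ell_i}{z}=1$. Hence $\ell_i$ is a primitive vector in $\Z_p^r$.
Taking the product over $i$ gives the assertion. \done

A diagonal seminorm on the space of linear forms extends to a multiplicative
seminorm on the polynomial ring, given by the largest of the monomial terms; see
\cite{be} and \cite{we}, section 6. We need the following case. Fix $j\geq1$.
For a primitive vector $a\in\Z_p^r$ choose a $\Z_p$-basis $y_1,\ldots,y_r$ of
the linear forms with $y_1(a)=1$ and $y_2(a)=\ldots=y_r(a)=0$, and put
\[ \gamma_a\Big(\sum_\nu c_\nu y^\nu\Big)
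=\max_\nu|c_\nu|\,p^{-j(\nu_2+\ldots+\nu_r)}. \]
This is a multiplicative norm. For $u\in\Z_p^r$, the coefficient of $y_1$ in
the linear form $\pair{u}{x}$ is $\pair{u}{a}$, so that
\begin{equation}\label{linear}
\gamma_a(\pair{u}{x})\leq p^{-\min\{v(\pair{u}{a}),\,j\}}.
\end{equation}
Let $Q_a$ be the ideal $(p^j,y_2,\ldots,y_r)$ of $\Z_p[x_1,\ldots,x_r]$. It has
$r$ homogeneous generators. For $f\in\Z_p[x_1,\ldots,x_r]$ and an integer
$s\geq1$ we have
\begin{equation}\label{ideal}
\gamma_a(f)\leq p^{-js}\;\Longrightarrow\; f\in Q_a^s\;\Longrightarrow\;
v(f(x))\geq js\mbox{ for all }x\in a+p^j\Z_p^r.
\end{equation}
The first implication is checked term by term. The second holds because the
generators of $Q_a$ take values in $p^j\Z_p$ on $a+p^j\Z_p^r$.

\section{Forms with a large fixed divisor}

Let $R=\Z_p[[x_1,\ldots,x_r]]$, let $R^+$ be its integral closure in an
algebraic closure of its fraction field, and let $B$ be the $p$-adic completion
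of $R^+$. We use two results from commutative algebra.

i) $B$ is faithfully flat over $R$. Indeed, Bhatt \cite{bh} proved that the
$p$-adic completion of the absolute integral closure of a complete Noetherian
local domain of residue characteristic $p$ is a balanced big Cohen--Macaulay
algebra. Over a regular local ring such an algebra is faithfully flat, see
\cite{hh1}, 6.7.

ii) If $S$ is an excellent local domain of mixed characteristic $(0,p)$ and
$J\subseteq S$ is an ideal with $n$ generators, then for every $s\geq1$ the
integral closure of $J^{s+n-1}$ maps into $J^s\widehat{S^+}$, where
$\widehat{S^+}$ is the $p$-adic completion of $S^+$. This form of the
Brian\c{c}on--Skoda theorem is \cite{rs}, Corollary 5.1. For the ideals to
which we will apply it, it goes back to Heitmann \cite{he}, Theorem 2.13.

The next proposition is a variant of the uniform bounds for symbolic powers in
\cite{els}, \cite{hh2} and \cite{ms}. Its proof follows the method of Hochster
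and Huneke \cite{hh2}, which Murayama \cite{mu} adapted to mixed
characteristic.

\begin{prop}\label{root}
Let $J_1,\ldots,J_t$ be ideals of $R$ with $n$ generators each. For all
integers $s,M\geq1$ we have
\[ \bigcap_{i=1}^tJ_i^{M(s+n-1)}\subseteq\Big(\bigcap_{i=1}^tJ_i^s\Big)^M. \]
\end{prop}

{\bf Proof: }Let $g$ belong to the left hand side, and put $I=\bigcap J_i^s$.
Choose $b\in R^+$ with $b^M=g$. The domain $S=R[b]$ is finite over $R$. Hence
it is complete local, in particular excellent, and $S^+=R^+$. The equation
$b^M=g$ shows that $b$ is integral over $(J_iS)^{s+n-1}$. By ii), its image in
$B$ lies in $J_i^sB$ for every $i$. Since $B$ is flat, $\bigcap J_i^sB=IB$.
Therefore $g=b^M$ maps into $I^MB$, and faithful flatness gives $g\in I^M$.
\done

\begin{prop}\label{general}
Let $d>p$ and $j=\lceil\log_pd\rceil$. For all $r\geq j$ we have
\[ v(D_{d,r})\geq\frac{d}{p-1}-j^2-3. \]
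\end{prop}

{\bf Proof: }By (\ref{crt}) it suffices to find a primitive form $f$ of degree
$d$ over $\Z_p$ for which $w(f)$ satisfies this bound. A form need not involve
all the variables, so we may assume $r=j$. Note that $j\geq2$.

Let $U$ be the set of vectors in $\{0,\ldots,p^j-1\}^r$ which are non-zero
modulo $p$. Put $M=\#U=p^{jr}(1-p^{-r})$ and
\[ P(x)=\prod_{u\in U}\pair{u}{x}. \]
This is a primitive form of degree $M$ over $\Z_p$. Let $a\in U$ and
$1\leq k\leq j$. Moving $a$ to the first basis vector by an element of
$GL_r(\Z/p^j\Z)$, we see that the number of $u\in U$ with
$v(\pair{u}{a})\geq k$ is $p^{j-k}p^{j(r-1)}(1-p^{1-r})$. We sum over $k$ and
use (\ref{linear}). This gives $\gamma_a(P)\leq p^{-M\kappa}$, where
\[ \kappa=\frac{1-p^{1-r}}{1-p^{-r}}\sum_{k=1}^jp^{-k}
=\Big(\frac1{p-1}-\frac1{p^r-1}\Big)(1-p^{-j}). \]
Since $p^r=p^j\geq d$, we have $d\kappa\geq d/(p-1)-3$. Put
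$s=\lfloor d\kappa/j\rfloor-r+1$. Then
\[ js\geq d\kappa-jr\geq\frac{d}{p-1}-j^2-3, \]
so it is enough to find $f$ with $w(f)\geq js$. For $s\leq0$ any primitive form
will do. Let $s\geq1$.

We have $\gamma_a(P^d)\leq p^{-Md\kappa}\leq p^{-jM(s+r-1)}$. By (\ref{ideal}),
$P^d$ lies in $Q_a^{M(s+r-1)}$ for every $a\in U$. Hence Proposition \ref{root}
gives
\[ P^d\in I^M\quad\mbox{for}\quad I=\bigcap_{a\in U}Q_a^sR. \]
If all elements of $I$ reduced modulo $p$ to power series of order greater than
$d$, then all elements of $I^M$ would reduce to power series of order greater
than $Md$. But $P^d$ reduces to a non-zero form of degree $Md$. So some element
of $I$ has a primitive homogeneous component $g$ of degree $e\leq d$. As $Q_a$
has homogeneous generators, $g$ lies in $Q_a^s$ for every $a\in U$. By
(\ref{ideal}) we get $v(g(x))\geq js$ for all primitive $x\in\Z_p^r$, and by
homogeneity for all $x\in\Z_p^r$. Now take $f=x_1^{d-e}g$. \done

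\section{Products of linear forms}

Throughout this section $F$ is a primitive decomposable form over $\Z$ of
degree $d\geq1$, in an arbitrary number $r$ of variables. Our aim is a lower
bound for
\[ \delta=\frac{d}{p-1}-v(D(F)). \]
Let $\ell_1,\ldots,\ell_d$ be as in Proposition \ref{rational}, so that
\begin{equation}\label{positive}
\sum_{i=1}^dv(\pair{\ell_i}{x})-w(F)\geq0\quad\mbox{for all }x\in\Z_p^r.
\end{equation}

We pass to the finite group $G=(\Z/p^2\Z)^r$ and keep the notation $\ell_i$ for
the images in $G$. For $t\in\Z/p^2\Z$ let $\varphi(t)$ be the mean value of $v$
on $t+p^2\Z_p$ with respect to Haar measure. Thus $\varphi(t)=0$ if $t$ is a
unit, $\varphi(t)=1$ if $t$ is a non-zero multiple of $p$, and
$\varphi(0)=2+1/(p-1)$. A primitive linear form maps Haar measure to Haar
measure. Hence, averaging (\ref{positive}) over the cosets of $p^2\Z_p^r$, we
find that the function
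\[ h(x)=\sum_{i=1}^d\varphi(\pair{\ell_i}{x})-w(F) \]
on $G$ satisfies $0\leq h\leq3d$.

Put $\chi(t)=\exp(2\pi\sqrt{-1}\,t/p^2)$. The function $\varphi$ is the
indicator function of $p\Z/p^2\Z$ plus $p/(p-1)$ times that of $\{0\}$.
Therefore
\[ \varphi(t)=\sum_{u\in\Z/p^2\Z}b_u\chi(ut),\qquad
b_u=\left\{\begin{array}{ll}
\frac1{p-1},&\mbox{if $p$ divides $u$,}\\[1mm]
\frac1{p(p-1)},&\mbox{otherwise.}\end{array}\right. \]
Write $\E$ for the mean over $G$, and
$\widehat h(\xi)=\E\,h(x)\chi(-\pair{\xi}{x})$. Since $u\ell_i=0$ only for
$u=0$, we obtain
\begin{equation}\label{fourier}
\widehat h(0)=\delta\qquad\mbox{and}\qquad
\widehat h(\xi)=\sum_{(i,u):\,u\ell_i=\xi}b_u\quad\mbox{for }\xi\neq0.
\end{equation}
As $h\geq0$, it follows that $0\leq\widehat h(\xi)\leq\delta$ for all $\xi$.

Taking $\xi=p\ell_i$, we see that at most $(p-1)\delta$ members of the sequence
$\ell_1,\ldots,\ell_d$ are congruent to $\ell_i$ modulo $p$. In particular,
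$(p-1)\delta\geq1$. Choose one $\ell_i$ from each residue class modulo $p$
which occurs, and let $A\subseteq G$ be the resulting set. Its cardinality $N$
satisfies
\begin{equation}\label{size}
N\geq\frac{d}{(p-1)\delta}.
\end{equation}
Moreover,
\begin{equation}\label{injective}
\mbox{the map }A\times A\longrightarrow G,\quad
(\alpha,\beta)\longmapsto\alpha+p\beta,\quad\mbox{is injective.}
\end{equation}
Indeed, reduction modulo $p$ recovers $\alpha$. Then $p\beta$ determines
$\beta$ modulo $p$, hence $\beta$ itself. Finally, put
$\sigma(x)=\sum_{\alpha\in A}\chi(-\pair{\alpha}{x})$. By (\ref{fourier}),
\begin{equation}\label{correlation}
\E\,h|\sigma|\geq\sum_{\alpha\in A}\widehat h(\alpha)\geq\frac{N}{p(p-1)}.
\end{equation}

If $\delta$ is small, then (\ref{correlation}) forces many additive relations
in $A$. This principle is familiar from work on Chowla's cosine problem, see
Roth \cite{ro}. We will show that it conflicts with (\ref{injective}). For
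$p=2$ we can do this with explicit constants, using the following theorem of
Katz and Tao \cite{kt}. Let $X$ and $Y$ be subsets of an abelian group and let
$\Gamma\subseteq X\times Y$. If $X$, $Y$ and $\{x+y:(x,y)\in\Gamma\}$ have at
most $n$ elements each, then $\{x-y:(x,y)\in\Gamma\}$ has at most $n^{11/6}$
elements.

\begin{thm}\label{two}
For $p=2$, every primitive decomposable form $F$ of degree $d$ satisfies
\[ v(D(F))\leq d-\tfrac13d^{1/24}. \]
\end{thm}

{\bf Proof: }Let $X$ be the support of $\widehat h$. By (\ref{fourier}) it has
at most $3d+1\leq4d$ elements. Put
\[ \Gamma=\{(\alpha-\beta,\beta):\alpha,\beta\in A,\ \alpha-\beta\in X\}
\subseteq X\times A. \]
By (\ref{correlation}) and the Cauchy--Schwarz inequality,
\[ \frac{N^2}{4}\leq\E\,h\cdot\E\,h|\sigma|^2
=\delta\sum_{\alpha,\beta\in A}\widehat h(\alpha-\beta)\leq\delta^2\,\#\Gamma. \]
With (\ref{size}) this gives $\#\Gamma\geq d^2/(4\delta^4)$.

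The sum of the two entries of $(\alpha-\beta,\beta)$ is $\alpha\in A$. Their
difference is $\alpha-2\beta=\alpha+2\beta$, and by (\ref{injective}) these
differences are pairwise distinct. Hence the theorem of Katz and Tao gives
$\#\Gamma\leq(4d)^{11/6}$. It follows that
$\delta\geq2^{-17/12}d^{1/24}\geq\frac13d^{1/24}$. \done

For arbitrary $p$ we use three standard facts on finite non-empty subsets of
abelian groups, see \cite{tv}, chapters 2 and 6.

i) (Balog--Szemer\'edi--Gowers) There is an absolute constant $C_1$ with the
following property. If $K\geq2$ and the equation
$\alpha_1+\alpha_2=\alpha_3+\alpha_4$ has at least $(\#A)^3/K$ solutions in
$A$, then some $Z\subseteq A$ satisfies $\#Z\geq K^{-C_1}\#A$ and
$\#(Z+Z)\leq K^{C_1}\#Z$.

ii) (Pl\"unnecke--Ruzsa) If $\#(Z+Z)\leq L\,\#Z$, then every set
$\pm Z\pm\ldots\pm Z$ with $m$ summands has at most $L^m\#Z$ elements.

iii) (Ruzsa) If $\#(T+Z)\leq L\,\#Z$, then $T$ is covered by at most $L$
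translates of $Z-Z$.

\begin{thm}\label{split}
There is an absolute constant $c>0$ such that for every prime $p$ and every
primitive decomposable form $F$ of degree $d$ we have
\[ v(D(F))\leq\frac{d}{p-1}-p^{-3}d^{\,c/\log p}. \]
\end{thm}

{\bf Proof: }By (\ref{correlation}) and H\"older's inequality,
\[ \frac{N^4}{p^8}\leq(\E\,h)^3\,\E\,h|\sigma|^4\leq3d\,\delta^3\,\E|\sigma|^4. \]
Put $K=(p^3\delta)^4$. Since $p\delta\geq1$, we have $K\geq2$ and
$K\geq p\delta$. By (\ref{size}) we have $d\leq p\delta N$, and therefore
\[ \E|\sigma|^4\geq\frac{N^3}{3p^9\delta^4}\geq\frac{N^3}{K}. \]
The left hand side is the number of solutions of
$\alpha_1+\alpha_2=\alpha_3+\alpha_4$ in $A$. Put $L=K^{C_1}$. By i) there is a
subset $Z\subseteq A$ with $\#Z\geq N/L$ and $\#(Z+Z)\leq L\,\#Z$. We need the
following version of Bukh's bound \cite{bu} for sums of dilates.

{\bf Claim: }$\#(Z+p\cdot Z)\leq L^{10\log_2p}\,\#Z$.

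By (\ref{injective}) the left hand side equals $(\#Z)^2$. So the claim gives
$\#Z\leq L^{10\log_2p}$, whence
\[ d\leq p\delta N\leq KL\,\#Z\leq K^{(1+11C_1)\log_2p}. \]
This says that $p^3\delta\geq d^{\,c/\log p}$ for $c=(\log2)/(4+44C_1)$, which
is our assertion.

Let us prove the claim. The set $H=Z-Z$ contains $0$. By ii), $H+H+H+Z$ has at
most $L^7\#Z$ elements. By iii) there is a set $X$ with $\#X\leq L^7$ and
$H+H+H\subseteq X+H$. Suppose that $m\cdot H\subseteq Y+H$. Then for
$\varepsilon\in\{0,1\}$ we have
\[ (2m+\varepsilon)\cdot H\subseteq2\cdot Y+H+H+H\subseteq2\cdot Y+X+H. \]
Starting with $m=1$ and $Y=\{0\}$ and following the binary expansion of $p$, we
obtain $p\cdot H\subseteq Y+H$ for a set $Y$ with $\#Y\leq L^{7\log_2p}$. Since
$p\cdot Z$ lies in a translate of $p\cdot H$, another application of ii) gives
\[ \#(Z+p\cdot Z)\leq\#Y\;\#(Z+H)\leq L^{7\log_2p+3}\,\#Z. \]
As $\log_2p\geq1$, the claim follows. \done

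\section{Comparison of the two maxima}

Recall from section 1 that $D_{d,r}/D(F)$ is an integer for every primitive
form $F$ of degree $d$ in $r$ variables. We can now estimate it for
decomposable $F$.

\begin{thm}\label{main}
There are absolute constants $C$ and $d_0$ such that the following holds for
every primitive decomposable form $F$ of degree $d$ in $r$ variables.

i) If $d\geq2^{500}$ and $r\geq\log_2d$, then the exponent of $2$ in
$D_{d,r}/D(F)$ is at least $\frac16d^{1/24}$.

ii) If $d\geq d_0$ and $r\geq C\sqrt{\log d}$, then $D(F)<D_{d,r}$.

In particular, $D^1_{d,r}<D_{d,r}$ in both cases.
\end{thm}

{\bf Proof: }i) Take $p=2$ and $j=\lceil\log_2d\rceil$, so that
$500\leq j\leq r$. By Proposition \ref{general} and Theorem \ref{two},
\[ v(D_{d,r})-v(D(F))\geq\tfrac13d^{1/24}-j^2-3. \]
Since $d>2^{j-1}$, it suffices to check that $\frac16\,2^{(j-1)/24}\geq j^2+3$.
For $j=500$ the left hand side exceeds $300000$ and the right hand side is
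$250003$. When $j$ increases by one, the left hand side is multiplied by
$2^{1/24}>1.02$, and the right hand side by less than $1.01$.

ii) Let $c$ be the constant of Theorem \ref{split} and put
$t=\sqrt{c\log d}$. For large $d$, Bertrand's postulate provides a prime $p$
with $e^{t/4}\leq p\leq e^{t/2}<d$. Then
\[ p^{-3}d^{\,c/\log p}\geq e^{-3t/2}e^{2t}=e^{t/2}. \]
On the other hand, $j=\lceil\log_pd\rceil$ is at most $4t/c+1$, hence at most
$C\sqrt{\log d}$ for a suitable absolute constant $C$. So for
$r\geq C\sqrt{\log d}$ we can apply Proposition \ref{general}. Together with
Theorem \ref{split} it gives
\[ v(D_{d,r})-v(D(F))\geq e^{t/2}-(4t/c+1)^2-3, \]
which is positive for large $d$. \done

For example, the conjecture fails for $d=2^{500}$ and every $r\geq500$.

\section{Limits of the bound for products of linear forms}

We finally show that the exponent $1/24$ in Theorem \ref{two} cannot be raised
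beyond $1/2$, and that the exponent in Theorem \ref{split} has nearly the right
dependence on $p$. For the second statement we use a theorem of Belov and
Konyagin \cite{bk}: for every $n\geq3$ there is a non-negative cosine
polynomial $a_0+\sum_{k=1}^na_k\cos k\theta$ in which $a_1,\ldots,a_n$ are
positive integers and $a_0$ is bounded by a fixed power of $\log n$.

\begin{prop}
i) For $d\geq3$ and $r\geq\log_2d$ there is a product $F$ of $d$ primitive
linear forms in $r$ variables over $\Z$ such that for all $p$
\[ v(D(F))\geq\frac{d}{p-1}-O(\sqrt d\log d). \]

ii) There is an absolute constant $C_2$ with the following property. For every
prime $p\geq5$ there are infinitely many $d$ for which some product $F$ of $d$
primitive linear forms over $\Z$ satisfies
\[ v(D(F))\geq\frac{d}{p-1}-d^{\,C_2\log\log p/\log p}. \]
\end{prop}

{\bf Proof: }i) Let $n$ be maximal with $\binom n2\leq d$. Then $n\leq d$, so
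we can choose distinct vectors $u_1,\ldots,u_n\in\{0,1\}^r$. Multiply
$\prod_{i<k}\pair{u_i-u_k}{x}$ by a power of $x_1$ to obtain a form $F$ of
degree $d$. The product of the differences of $n$ integers is divisible by
$1!\,2!\cdots(n-1)!$. Since $v(k!)\geq k/(p-1)-1-\log_2k$, we get
\[ v(D(F))\geq\frac{d-n}{p-1}-n(1+\log_2n), \]
and $n=O(\sqrt d)$.

ii) Take the polynomial of Belov and Konyagin for $n=p-1$. Put
$\mu(0)=2\lceil a_0\rceil$, $\mu(\pm k)=a_k$ for $1\leq k<p$, and $\mu(k)=0$
otherwise. Then $\sum_k\mu(k)\exp(\sqrt{-1}\,k\theta)\geq0$ for all real
$\theta$. The numbers $a=\mu(0)$ and $b=\sum_k\mu(k)$ satisfy $a<b$, $b\geq p$
and $\log a=O(\log\log p)$. For $u\in\Z^r$ put
$\mu(u)=\mu(u_1)\cdots\mu(u_r)$, and let
\[ F_0(x)=\prod_{u\neq0}\pair{u}{x}^{\mu(u)}. \]
This form has degree $d=b^r-a^r$, and all its factors are non-zero modulo $p$.
Dividing each factor by its content, we obtain a form $F$ with $w(F)=w(F_0)$.

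Let $x\in\Z^r$ and $k\geq1$. Expand the indicator function of $p^k\Z$ in
characters modulo $p^k$. Every character contributes a non-negative term to the
sum of $\mu(u)$ over all $u$ with $\pair{u}{x}\in p^k\Z$, and the trivial
character contributes $b^rp^{-k}$. Hence for $j=\lceil\log_pb^r\rceil$ we have
\[ v(F_0(x))\geq\sum_{k=1}^j(b^rp^{-k}-a^r)\geq\frac{d}{p-1}-1-ja^r. \]
For large $r$ we have $b^r\leq2d$, so that $j=O(\log d)$ and
$a^r\leq(2d)^{\log a/\log p}$. The assertion follows on letting $r$ tend to
infinity. \done

The results of section 4 depend on characteristic zero. Over $\F_q[[t]]$, let
$F$ be the product of all non-zero linear forms in $r$ variables over $\F_q$,
taken up to scalars, so that $d=(q^r-1)/(q-1)$. For $x\in\F_q[[t]]^r$, the
$\F_q$-linear map $u\mapsto\pair{u}{x}\bmod t^k$ on $\F_q^r$ has a kernel of
dimension at least $r-k$. Hence the $t$-adic valuation of $F(x)$ is at least
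\[ \sum_{k=1}^r\frac{q^{r-k}-1}{q-1}=\frac{d-r}{q-1}, \]
and the loss is only logarithmic in $d$. The step which breaks down is the
claim in the proof of Theorem \ref{split}, since multiplication by $t$ cannot
be obtained by repeated addition.

\end{document}
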